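\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\cP{{\mathcal P}}
\def\cH{{\mathcal H}}
\def\Gr{\operatorname{Gr}}
\def\osc{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}

\title[Exact packing measure of sheets and SPDEs]
{Exact Packing Measure for Fractional Brownian Sheets\\
and Stochastic Wave and Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Packing measure, Brownian sheet, sojourn time, law of the iterated
logarithm, stochastic wave equation, stochastic heat equation}
\subjclass[2020]{60G17, 60G60, 60H15, 28A78}

\begin{abstract}
We determine the exact packing measure of the range and the graph of a fractional
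Brownian sheet in $\R^d$ with arbitrary Hurst indices, for $d>\sum_j 1/H_j$. We do the
same for systems of nonlinear stochastic heat and wave equations. For the two-parameter
Brownian sheet and for the wave equation the formulas are explicit, including the
constants. The proofs rest on a law of the iterated logarithm for sojourn times that
requires no local nondeterminism.
\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{B(t), t\in\R_+^N\}$ be a fractional Brownian sheet in $\R^d$ with index
$H\in(0,1)^N$. Its coordinates are independent, continuous, centered Gaussian fields
with covariance
\[
\E[B_i(s)B_i(t)]=\prod_{j=1}^N\frac12\big(s_j^{2H_j}+t_j^{2H_j}-|s_j-t_j|^{2H_j}\big).
\]
The Brownian sheet is the case $H_1=\dots=H_N=1/2$. Put $Q=\sum_j 1/H_j$. When $d>Q$,
the range $B(E)$ and the graph $\Gr B(E)=\{(t,B(t)):t\in E\}$ over a cube $E$ have
dimension $Q$ \cite{AX}. In this paper we find their exact packing measure.

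Packing measure was introduced by Taylor and Tricot \cite{TT}. Given a gauge $\varphi$,
let
\[
\cP_0(F)=\lim_{\eps\to0}\,\sup\sum_i\varphi(r_i),\qquad
\cP(F)=\inf\Big\{\sum_n\cP_0(F_n):F\subset\bigcup_nF_n\Big\},
\]
where the supremum is over families of disjoint closed Euclidean balls with centers in
$F$ and radii $r_i\le\eps$. The problem is to find a gauge for which the random set has
positive and finite measure. Taylor and Tricot showed that $r^2/\log\log(1/r)$ is such
a gauge for Brownian motion in dimension $d\ge3$. Le Gall and Taylor \cite{LT} showed
that there is none for planar Brownian motion, and graphs were treated by Rezakhanlou
and Taylor \cite{RT}. Xiao found the gauge for the range of transient fractional
Brownian motion, first with one parameter \cite{X96} and then with several \cite{X03}.
These two papers are the closest to ours.

Fractional Brownian motion is isotropic, has stationary increments and is strongly
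locally nondeterministic. A sheet with $N\ge2$ has none of these properties. For
Hausdorff measure, the theory extends well beyond Talagrand's theorem \cite{T} on
fractional Brownian motion. Ehm \cite{E} had already treated the Brownian sheet in 1981,
Luan and Xiao \cite{LuX} treated anisotropic fields with strong local nondeterminism,
and Lee \cite{L} treated fractional Brownian sheets with equal indices and linear
stochastic wave equations. See \cite{X09,X13} for surveys. To our knowledge, the
packing measure problem has remained open for all of these fields, including the
two-parameter Brownian sheet, and for nonlinear stochastic partial differential
equations.

Throughout the paper $d>Q$, and the gauge is
\[
\varphi(r)=\frac{r^Q}{(\log\log(1/r))^{Q/2}}\qquad\text{for small }r>0 .
\]
(Using $\varphi(2r_i)$ in the definition of $\cP_0$ would multiply all measures by
$2^Q$.) Our main result, Theorem \ref{Thm:sheet}, gives a constant
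$\kappa_H\in(0,\infty)$ such that almost surely, for all Borel sets $E$ at once,
\begin{equation}\label{Eq:main}
\cP(B(E))=\cP(\Gr B(E))=\frac1{\kappa_H}\int_E\prod_{j=1}^N t_j^{H_jQ-1}\,dt .
\end{equation}
For the two-parameter Brownian sheet we show that $\kappa_H=6$. Thus
$\cP(B([0,1]^2))=1/24$ in every dimension $d\ge5$. We also evaluate the constant in
the theorem of \cite{X96} when $H\le1/2$. Theorems \ref{Thm:heat} and \ref{Thm:wave}
give analogous formulas for nonlinear heat and wave systems. For the wave equation, the
density of the packing measure at $(t,x)$ is a product of two integrals along the
characteristic lines that end at $(t,x)$.

The main step is to show that the field leaves small balls unusually fast, and stays
away, at infinitely many scales. We force this by a Cameron--Martin shift. In $d-1$
coordinates the shift nearly solves a variational problem. In the last coordinate it is
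a small multiple of a function that is large at every distant point. The spectral
measure always supplies such a function, which is why local nondeterminism is not needed.

Sections 2 and 3 contain the lower and upper bounds in the law of the iterated logarithm
(LIL) for sojourn times of self-similar Gaussian fields. Section 4 passes from sojourn
times to packing measure, for fields that need not be Gaussian. Section 5 deals with
sheets and Section 6 with the two equations.

Some questions are left open. For $d<Q$ the range of $B$ has positive Lebesgue measure
\cite{XZ}, but we do not treat the range when $d=Q$, or the graph and level sets when
$d\le Q$. If some $H_j>1/2$, we only locate $\kappa_H$ between two variational
constants, and we do not know whether they coincide.

\section{Law of the Iterated Logarithm for Sojourn Times: Lower Bound}

We write $\lambda$ for Lebesgue measure, $\|\cdot\|_p$ for the norm in $L^p(\P)$, and
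$c,C$ for positive constants that may change. For $h\in\R^N$ and $\delta,R>0$ let
\[
\rho(h)=\max_j|h_j|^{H_j},\qquad \delta\circ h=(\delta^{1/H_j}h_j)_{j\le N},\qquad
S(R)=\{h:\rho(h)\le R\}.
\]
Then $\rho(s-t)$ is a metric. The map $h\mapsto\delta\circ h$ multiplies $\rho$ by
$\delta$ and $\lambda$ by $\delta^Q$. In particular,
\begin{equation}\label{Eq:int}
\int_{\rho(h)>R}\rho(h)^{-q}\,dh=C_qR^{Q-q}<\infty\qquad\text{for }q>Q .
\end{equation}

A \emph{scaling field} is a continuous centered Gaussian field $Y:\R^N\to\R^d$ with
i.i.d.\ coordinates, stationary increments and $Y(0)=0$, such that $V(h)=\E[Y_1(h)^2]$
satisfies
\[
V(\delta\circ h)=\delta^2V(h),\qquad V(h)>0\ \text{ for }h\ne0 .
\]
By compactness, $c\rho^2\le V\le C\rho^2$. By the spectral representation of fields with
stationary increments \cite{Y}, $V$ is uniquely the sum of a nonnegative quadratic form
and
\[
\int|e_h|^2\,d\nu,\qquad e_h(\xi)=e^{i\xi\cdot h}-1,
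\]
where $\nu$ is a symmetric measure on $\R^N\setminus\{0\}$ that integrates
$1\wedge|\xi|^2$. The quadratic form vanishes because $V(h)=o(|h|^2)$ at infinity. By
uniqueness, the image of $\nu$ under $\xi\mapsto\delta\circ\xi$ is $\delta^2\nu$. Hence
$\nu\{\rho>x\}=Cx^{-2}$.

Let $\cH$ be the real Hilbert space of $\psi\in L^2(\nu)$ with
$\psi(-\xi)=\overline{\psi(\xi)}$. We may take $Y_i(h)=\mathcal W_i(e_h)$, where the
$\mathcal W_i$ are independent isonormal processes on $\cH$. The operators
$U_\delta\psi(\xi)=\delta^{-1}\psi(\delta\circ\xi)$ form a unitary group on $\cH$, and
$U_\delta e_h=\delta^{-1}e_{\delta\circ h}$. For $\psi\in\cH^m$ put
$f_\psi(h)=(\langle\psi_i,e_h\rangle)_{i\le m}$. These functions make up the
Cameron--Martin space of $(Y_1,\dots,Y_m)$, and
\begin{equation}\label{Eq:f}
|f_\psi(h)|\le C\|\psi\|\rho(h),\qquad f_{U_s\psi}(h)=sf_\psi(s^{-1}\circ h).
\end{equation}
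Define the variational constants and the sojourn time
\[
K_m=\inf\big\{\lambda\{|f_\psi|<1\}:\psi\in\cH^m,\ \|\psi\|^2\le2\big\},\qquad
T(r)=\lambda\{h\in\R^N:|Y(h)|\le r\}.
\]
Clearly $K_1\ge K_2\ge\cdots$.

\begin{proposition}\label{Prop:LB}
For every scaling field, $\liminf_{r\to0}T(r)/\varphi(r)\ge K_d>0$ almost surely.
\end{proposition}

The proof uses two lemmas. The first is a standard chaining bound.

\begin{lemma}\label{Lem:chain}
Let $Z$ be a continuous vector-valued random field on a compact rectangle of
$\rho$-diameter at most $\delta$. Suppose that $\|Z(s)-Z(t)\|_p\le C_0\sqrt p\,\rho(s-t)$
for all $p\ge2$. Then
\[
\P\bigg(\sup_{s\ne t}\frac{|Z(s)-Z(t)|}{(\delta\rho(s-t))^{1/2}}>x\bigg)\le Ce^{-cx^2},
\qquad x>0,
\]
where $c$ and $C$ depend only on $C_0$ and $H$.
\end{lemma}

\begin{proof}
For $k\ge0$ take a $2^{-k}\delta$-net $N_k$ with at most $C2^{kQ}$ points. Let $m_k$ be
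the maximum of $|Z(s)-Z(t)|$ over $s,t\in N_k\cup N_{k+1}$ with
$\rho(s-t)\le3\cdot2^{-k}\delta$. Bounding a maximum of powers by their sum gives
$\|m_k\|_p\le\|m_k\|_{p+k}\le C\sqrt{p+k}\,2^{-k}\delta$. If $\rho(s-t)\le2^{-k}\delta$,
then $|Z(s)-Z(t)|\le3\sum_{j\ge k}m_j$. So the supremum is at most
$C\delta^{-1}\sum_j2^{j/2}m_j$, whose $L^p$ norm is at most $C\sqrt p$. Markov's
inequality with $p=cx^2$ finishes the proof.
\end{proof}

Put
\[
\ell(r)=\log\log(1/r),\qquad \delta(r)=r\,\ell(r)^{-1/2},\qquad
Y_r(h)=r^{-1}Y(\delta(r)\circ h).
\]
The field $Y_r$ has the law of $\ell(r)^{-1/2}Y$. Since $\varphi(r)=\delta(r)^Q$,
\begin{equation}\label{Eq:rescale}
T(r)/\varphi(r)=\lambda\{|Y_r|\le1\}.
\end{equation}
The second lemma is the outer half of a law of Strassen's type \cite{S}.

\begin{lemma}\label{Lem:Strassen}
Let $s_n=\exp(-n/\log n)$. Almost surely, $(Y_{s_n})$ is relatively compact for locally
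uniform convergence, and each limit point is $f_\psi$ for some $\psi\in\cH^d$ with
$\|\psi\|^2\le2$.
\end{lemma}

\begin{proof}
We have $\ell(s_n)\sim\log n$. By Lemma \ref{Lem:chain} and the Borel--Cantelli lemma,
the H\"older seminorms of the $Y_{s_n}$ on each $S(R)$ are almost surely bounded. As
$Y_{s_n}(0)=0$, relative compactness follows.

Let $L(f)=\sum_ia_i\cdot f(h_i)$ be a finite sum with rational $a_i\in\R^d$ and
$h_i\in\R^N$. Then
\[
\P\big(|L(Y_{s_n})|>\sqrt{2+2\eps}\,\|L(Y)\|_2\big)\le2e^{-(1+\eps)\ell(s_n)},
\]
which is summable. So almost surely every limit point $f$ satisfies
$|L(f)|\le\sqrt2\,\|\sum_ia_ie_{h_i}\|$ for all such $L$. By continuity this extends to
real $a_i$ and $h_i$. The Riesz representation theorem in $\cH^d$ now gives $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:LB}]
The first bound in \eqref{Eq:f} gives $K_d>0$. Take a subsequence of $(s_n)$ along which
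$T/\varphi$ tends to $\liminf_nT(s_n)/\varphi(s_n)$ and $Y_{s_n}$ converges to some
$f_\psi$ as in Lemma \ref{Lem:Strassen}. By \eqref{Eq:rescale} and Fatou's lemma, this
lower limit is at least $\lambda\{|f_\psi|<1\}\ge K_d$. The bound extends to $r\to0$
because $T$ is nondecreasing and $\varphi(s_{n+1})/\varphi(s_n)\to1$.
\end{proof}

\section{Law of the Iterated Logarithm for Sojourn Times: Upper Bound}

Note that $d\ge2$, since $d>Q>1$. We prove the upper bound in a quantitative form, which
will be needed for the wave equation.

\begin{proposition}\label{Prop:UB}
Let $r_n=n^{-n}$. For every scaling field we have $K_{d-1}<\infty$, and for every
$a>K_{d-1}$,
\[
\lim_{k\to\infty}\P\Big(\min_{k<n\le2k}\frac{T(r_n)}{\varphi(r_n)}\le a\Big)=1 .
\]
In particular, $\liminf_{r\to0}T(r)/\varphi(r)\le K_{d-1}$ almost surely.
\end{proposition}

Fix $\alpha\in(0,1)$ with $(1-\alpha)d>Q$. The next lemma supplies the part of the shift
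that prevents returns from distant parameter values.

\begin{lemma}\label{Lem:g}
Let $\psi_0=-\rho^{1+\alpha}{\bf 1}_{\{\rho\le1\}}$ and $g=f_{\psi_0}$. Then
$\psi_0\in\cH$ and $\|\psi_0{\bf 1}_{\{\rho\le x\}}\|\le Cx^\alpha$ for all $x>0$.
Moreover, $g(h)\ge c\rho(h)^{1-\alpha}$ whenever $\rho(h)$ is large enough.
\end{lemma}

\begin{proof}
The first two claims follow from $\nu\{\rho>x\}=Cx^{-2}$. Write $h=s\circ v$ with
$\rho(v)=1$. By the symmetry and scaling of $\nu$,
\[
g(h)=\int_{\rho\le1}(1-\cos\xi\cdot h)\rho(\xi)^{1+\alpha}\,\nu(d\xi)
=s^{1-\alpha}\int_{\rho\le s}(1-\cos\xi\cdot v)\rho(\xi)^{1+\alpha}\,\nu(d\xi).
\]
The last integral is continuous in $v$ and nondecreasing in $s$. For each $v$ it is
positive when $s$ is large, because $V(v)>0$. Since $\{\rho=1\}$ is compact, it is at
least some $c>0$ for all $v$ and all large $s$.
\end{proof}

Taking a small multiple of $\psi_0$ shows that $K_{d-1}\le K_1<\infty$.

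\begin{lemma}\label{Lem:shift}
For each $a>K_{d-1}$ there is $\psi\in\cH^d$ with $\|\psi\|^2<2$ such that
\begin{enumerate}
\item[(i)] $\lambda\{|f_\psi|\le1\}<a$;
\item[(ii)] $\int_{\R^N}(1+|f_\psi(h)|)^{-d}\,dh<\infty$;
\item[(iii)] $|\langle\psi,U_s\psi\rangle|\le Cs^\alpha$ for $0<s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi\in\cH^{d-1}$ with $\|\chi\|^2\le2$ and $\lambda\{|f_\chi|<1\}<a$. For $b>1$
put $\chi'=b^{-1/2}U_b\chi$. Then $\|\chi'\|^2<2$. By \eqref{Eq:f}, if $b$ is close to
$1$,
\[
\lambda\{|f_{\chi'}|<\sqrt b\}=b^Q\lambda\{|f_\chi|<1\}<a .
\]
We now make three choices in order. Take $\eps>0$ with
$\|\chi'\|^2+\eps^2\|\psi_0\|^2<2$. Take $R$ such that $\eps g>1$ outside $S(R)$. Using
\eqref{Eq:f}, take $m>1$ so large that $\chi''=\chi'{\bf 1}_{\{1/m\le\rho\le m\}}$
satisfies $|f_{\chi''}-f_{\chi'}|<\sqrt b-1$ on $S(R)$. Set $\psi=(\chi'',\eps\psi_0)$.

If $|f_\psi(h)|\le1$, then $h\in S(R)$ and $|f_{\chi''}(h)|\le1$, so
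$|f_{\chi'}(h)|<\sqrt b$. This gives (i). Since $|f_\psi|\ge\eps g$, (ii) follows from
Lemma \ref{Lem:g} and \eqref{Eq:int}. Finally, $\psi$ vanishes on $\{\rho>m\}$, so
\[
|\langle\psi,U_s\psi\rangle|\le\|\psi\|\,\|(U_s\psi){\bf 1}_{\{\rho\le m\}}\|
=\|\psi\|\,\|\psi{\bf 1}_{\{\rho\le sm\}}\|\le Cs^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:UB}]
Take $\psi$ from Lemma \ref{Lem:shift} and write $f=f_\psi$. If $Z$ is standard normal
in $\R^d$, then for $|z|\ge2$ and all $v>0$,
\[
\P(|z+vZ|\le1)\le Cv^{-d}e^{-|z|^2/(8v^2)}\le C|z|^{-d}.
\]
Thus $\P(|f(h)+\eps Y(h)|\le1)\le C(1+|f(h)|)^{-d}$ uniformly in $\eps$. Where
$|f(h)|>1$, this probability tends to $0$ with $\eps$. By (ii) and dominated
convergence, $\E\,\lambda\{|f|>1,\ |f+\eps Y|\le1\}\to0$. Together with (i), this gives
\begin{equation}\label{Eq:tilt}
\lim_{\eps\to0}\P\big(\lambda\{|f+\eps Y|\le1\}\le a\big)=1 .
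\end{equation}

Let $\ell_n=\ell(r_n)\sim\log n$ and $\delta_n=\delta(r_n)$, and define
\[
\zeta_n=\sqrt{\ell_n}\sum_{i=1}^d\mathcal W_i(U_{\delta_n}\psi_i),\qquad
M_n=\exp\big(\zeta_n-\tfrac12\ell_n\|\psi\|^2\big).
\]
By the Cameron--Martin theorem, under the probability $M_n\,d\P$ the field $Y_{r_n}$ has
the law that $f+\ell_n^{-1/2}Y$ has under $\P$. Under the same probability, $\log M_n$
is normal with mean $\ell_n\|\psi\|^2/2$ and variance $\ell_n\|\psi\|^2$. Fix $\theta$
with $\|\psi\|^2/2<\theta<1$, and let
\[
A_n=\{T(r_n)\le a\varphi(r_n),\ M_n\le n^\theta\},\qquad
Z_k=\frac1k\sum_{k<n\le2k}M_n{\bf 1}_{A_n}.
\]
By \eqref{Eq:rescale}, \eqref{Eq:tilt} and Chebyshev's inequality,
$\E[M_n{\bf 1}_{A_n}]\to1$. So $\E Z_k\to1$.

For $k<n<m\le2k$ we have $\delta_m/\delta_n\le1/k$. By (iii),
$\E[M_nM_m]=\exp\E[\zeta_n\zeta_m]\le\exp(C\ell_{2k}k^{-\alpha})$. Also
$\E[M_n^2{\bf 1}_{A_n}]\le n^\theta$. Hence
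\[
\E Z_k^2\le k^{-1}(2k)^\theta+\exp(C\ell_{2k}k^{-\alpha})\to1,
\]
and $\P(Z_k>0)\ge(\E Z_k)^2/\E Z_k^2\to1$. This is the first assertion. The second
follows because, almost surely, infinitely many of these events occur.
\end{proof}

We combine the two bounds with a zero--one law.

\begin{proposition}\label{Prop:LIL}
Let $Y$ be a scaling field. For each invertible $d\times d$ matrix $A$ there is a
constant $\kappa(Y,A)\in(0,\infty)$ such that
\[
\liminf_{r\to0}\frac{\lambda\{|AY|\le r\}}{\varphi(r)}=\kappa(Y,A)\quad\text{a.s.}
\]
The constant $\kappa(Y)=\kappa(Y,\mathrm{Id})$ satisfies $K_d\le\kappa(Y)\le K_{d-1}$.
\end{proposition}

\begin{proof}
For $\psi,\psi'\in\cH$ we have $\langle U_\delta\psi,\psi'\rangle\to0$ as $\delta\to0$.
This is clear if both have compact support in $\R^N\setminus\{0\}$, and it follows in
general by density. So the map $F\mapsto2F(\frac12\circ\cdot)$, which preserves the
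Gaussian law of $Y$, is mixing and hence ergodic. The lower limit is invariant under this
map, because $\varphi(r/2)\sim2^{-Q}\varphi(r)$. It is therefore almost surely constant.
The bounds follow from Propositions \ref{Prop:LB} and \ref{Prop:UB} and from
$c|y|\le|Ay|\le C|y|$.
\end{proof}

\section{Sojourn Times and Packing Measure}

Let $I\subset\R^N$ be a compact rectangle with nonempty interior. Let $X:I\to\R^d$ be a
continuous random field such that, for all distinct $s,t\in I$:
\begin{enumerate}
\item[(A1)] $\|X(s)-X(t)\|_p\le C\sqrt p\,\rho(s-t)$ for all $p\ge2$;
\item[(A2)] $\P(|X(s)-X(t)|\le r)\le C(r/\rho(s-t))^q$ for all $r>0$, where
$q\in(Q,d]$ is fixed.
\end{enumerate}
In this section $Z$ stands for either $X$ or the field $t\mapsto(t,X(t))$. Both satisfy
(A1). Put
\[
\Theta_Z(t)=\liminf_{r\to0}\frac{\lambda\{s\in I:|Z(s)-Z(t)|\le r\}}{\varphi(r)},\qquad
\Theta=\Theta_X .
\]

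\begin{proposition}\label{Prop:pack}
Assume \textup{(A1)}, \textup{(A2)}, and that $0<\Theta(t)<\infty$ a.s.\ for each interior
point $t$ of $I$. Then almost surely, for all Borel sets $E\subset I$,
\[
\cP(X(E))=\cP(\Gr X(E))=\int_E\frac{dt}{\Theta(t)}<\infty .
\]
\end{proposition}

We first show that $\Theta(t)$ depends only on a very small neighborhood of $t$. Let
$\beta=2/(q-Q)$ and $w(r)=r(\log(1/r))^\beta$. For a continuous vector-valued function
$F$ defined near $0$, put
\[
\Lambda(F)=\liminf_{r\to0}\frac{\lambda\{h\in S(w(r)):|F(h)|\le r\}}{\varphi(r)} .
\]
The function $w$ increases near $0$, and $\varphi(br)\sim b^Q\varphi(r)$. So for $b\ge1$,
\begin{equation}\label{Eq:compare}
|\tilde F|\le b|F|+o(r)\ \text{ uniformly on }S(w(r))
\quad\Longrightarrow\quad\Lambda(F)\le b^Q\Lambda(\tilde F).
\end{equation}

\begin{lemma}\label{Lem:local}
Assume \textup{(A1)} and \textup{(A2)}, and let $t$ be an interior point of $I$.
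\begin{enumerate}
\item[(i)] For both choices of $Z$, $\Theta_Z(t)=\Lambda(X(t+\cdot)-X(t))$ a.s.
\item[(ii)] Let $F$ be a random field, possibly on an enlarged probability space, whose
paths are $\frac12$-H\"older for $\rho$ near $0$. Suppose that for some $\gamma\in(0,1]$,
all $p\ge2$ and all $h$ near $0$,
\begin{equation}\label{Eq:approx}
\|X(t+h)-X(t)-F(h)\|_p\le C_p\,\rho(h)^{1+\gamma}.
\end{equation}
Then $\Theta(t)=\Lambda(F)$ a.s.
\item[(iii)] If $Y$ is a scaling field, then $\kappa(Y,\cdot)$ is continuous, and almost
surely $\Lambda(AY)=\kappa(Y,A)$ simultaneously for all invertible $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $R_n$ be the measure of the set of $s\in I$ with $\rho(s-t)>w(2^{-n-1})$ and
$|X(s)-X(t)|\le2^{-n}$. By (A2) and \eqref{Eq:int}, $\E R_n\le C2^{-nQ}n^{-2}$. Hence
$\sum_nR_n/\varphi(2^{-n})<\infty$ a.s. So the points outside $t+S(w(r))$ contribute
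$o(\varphi(r))$ to the sojourn time of $X$, and also to that of its graph. On $S(w(r))$
we have $|h|=o(r)$, because all $H_j<1$. Now apply \eqref{Eq:compare}.

(ii). For $\delta=2^{-n}$, take a $\delta^4$-net of $S(\delta)$ with at most
$C\delta^{-3Q}$ points. By \eqref{Eq:approx} with large $p$ and the Borel--Cantelli
lemma, the error is eventually at most $\delta^{1+\gamma/2}$ on the net. By H\"older
continuity, which for $X$ follows from Lemma \ref{Lem:chain}, it is
$O(\delta^{1+\gamma/2})$ on all of $S(\delta)$. Since $w(r)^{1+\gamma/2}=o(r)$, the claim
follows from (i) and \eqref{Eq:compare}.

(iii). The field $AY$ satisfies (A2) on all of $\R^N$. So the argument in (i) gives
$\Lambda(AY)=\kappa(Y,A)$ a.s.\ for each $A$. Given $b>1$, all $A'$ near $A$ satisfy
$b^{-1}|Ay|\le|A'y|\le b|Ay|$ for every $y$. By \eqref{Eq:compare}, on every sample path
\[
b^{-Q}\Lambda(AY)\le\Lambda(A'Y)\le b^Q\Lambda(AY).
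\]
This proves continuity, and it extends the identity from a countable dense set of
matrices to all of them.
\end{proof}

The next lemma is the density theorem of \cite{TT}, in the sharp form of \cite{SRT,Cu}.
We include the short proof since the constants matter here. Recall that $\cP$ is a Borel
regular outer measure, so it is continuous along increasing sequences of sets. Closed
balls are denoted by $D(x,r)$.

\begin{lemma}\label{Lem:density}
Let $\mu$ be a finite Borel measure on a Euclidean space, $F$ a Borel set and
$0<a\le b<\infty$. If $a\le\liminf_{r\to0}\mu(D(x,r))/\varphi(r)\le b$ for all $x\in F$,
then $\mu(F)/b\le\cP(F)\le\mu(F)/a$.
\end{lemma}

\begin{proof}
Let $0<a'<a$ and let $O\supset F$ be open. Let $F_k$ be the set of $x\in F$ such that
$D(x,1/k)\subset O$ and $\mu(D(x,r))\ge a'\varphi(r)$ for all $r\le1/k$. Then
$F_k\uparrow F$ and $\cP_0(F_k)\le\mu(O)/a'$. This gives the upper bound.

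Let $b'>b$ and $F'\subset F$. By the Vitali covering theorem for Radon measures
\cite[Theorem 2.8]{M}, $\mu$-almost all of $F'$ is covered by disjoint, arbitrarily small
balls $D(x,r)$ with $x\in F'$ and $\mu(D(x,r))\le b'\varphi(r)$. So the outer
$\mu$-measure of $F'$ is at most $b'\cP_0(F')$. This gives the lower bound.
\end{proof}

For $n\ge2$, divide the $j$th side $I_j$ of $I$ into $\lceil|I_j|2^{n/H_j}\rceil$ equal
parts. This produces at most $C2^{nQ}$ closed \emph{cells of level $n$}. Each has
$\rho$-diameter at most $2^{-n}$ and volume at least $c2^{-nQ}$. We write $\osc_JZ$ for
the diameter of $Z(J)$. The following division into good and bad cells goes back to
\cite{TT,X96}.

\begin{lemma}\label{Lem:null}
Assume \textup{(A1)}. Almost surely, $\cP(Z(E))\le C\lambda(E)$ for all Borel sets
$E\subset I$.
\end{lemma}

\begin{proof}
Let $\eta_n=b2^{-n}\sqrt{\log n}$. For a cell $J$ of level $n$ put
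\[
m_J=(\osc_JZ/\eta_n)^{N+d}\,{\bf 1}\{\osc_JZ>\eta_n\}.
\]
By Lemma \ref{Lem:chain}, $\E m_J\le Cn^{-2}$ if $b$ is a large constant. So almost
surely
\begin{equation}\label{Eq:bad}
\sum_n2^{-nQ}\sum_{J\text{ of level }n}m_J<\infty .
\end{equation}
Consider disjoint balls $D(Z(t_i),r_i)$ with $t_i\in E$ and $r_i\le\eta_{n_0}$, where
$n_0$ is large. Assign to each ball the level $n$ with $\eta_n<r_i\le\eta_{n-1}$ and a
cell $J_i\ni t_i$ of that level. Note that $\varphi(r_i)\le C2^{-nQ}$.

If $m_{J_i}=0$, then $Z(J_i)$ lies in the $i$th ball. These cells are therefore disjoint.
The sum of $\varphi(r_i)$ over them is at most $C$ times the volume of the
$2^{-n_0}$-neighborhood of $E$. If $m_J>0$, a comparison of volumes shows that at most
$Cm_J$ balls are assigned to $J$. These balls contribute at most $C$ times a tail of
\eqref{Eq:bad}. Letting $n_0\to\infty$ gives $\cP_0(Z(E))\le C\lambda(\overline E)$ for
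all $E$. Apply this to each member of a cover of $E$ by countably many rectangles of
total volume close to $\lambda(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:pack}]
Fix $t$ and $\eps>0$. In each cell $J$ of level $n$ that meets $\{s:\rho(s-t)\ge\eps\}$,
pick a point $s_J$ of that set. If $X(s)=X(t)$ for some $s$ in that set, then some $J$
has $\osc_JX>n2^{-n}$ or $|X(s_J)-X(t)|\le n2^{-n}$. By Lemma \ref{Lem:chain} and (A2),
this has probability at most
\[
C2^{nQ}\big(e^{-cn^2}+(n2^{-n}/\eps)^q\big)\to0 .
\]
So almost surely $X(s)\ne X(t)$ for all $s\ne t$. Let $G$ be the set of $t$ that have
this property and satisfy $\Theta_Z(t)=\Theta(t)\in(0,\infty)$. These conditions are
jointly measurable in $(t,\omega)$. By Lemma \ref{Lem:local}(i) and Fubini's theorem,
$\lambda(I\setminus G)=0$ a.s.

Fix a sample path for which this and Lemma \ref{Lem:null} hold. Let $\mu$ be the image of
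$\lambda|_I$ under $Z$. Given $E$ and $b>1$, choose for each $m\in\mathbb Z$ a
$\sigma$-compact subset $E_m$ of full measure in
$\{t\in E\cap G:b^m\le\Theta(t)<b^{m+1}\}$. The sets $Z(E_m)$ are Borel and disjoint, and
$\mu(Z(E_m))=\lambda(E_m)$. By Lemma \ref{Lem:density},
\[
b^{-m-1}\lambda(E_m)\le\cP(Z(E_m))\le b^{-m}\lambda(E_m).
\]
The rest of $E$ is Lebesgue null, so its image is $\cP$-null by Lemma \ref{Lem:null}. Sum
over $m$ and let $b\downarrow1$. Finiteness also follows from Lemma \ref{Lem:null}.
\end{proof}

For a scaling field $Y$, Lemma \ref{Lem:local} gives $\Theta(t)=\kappa(Y)$. So almost
surely $\cP(Y(E))=\cP(\Gr Y(E))=\lambda(E)/\kappa(Y)$ for all Borel sets $E$.

\section{Fractional Brownian Sheets and Their Packing Measure}

Let $W_1,\dots,W_N$ be independent two-sided fractional Brownian motions in $\R^d$, the
coordinates of $W_j(s)$ having variance $|s|^{2H_j}$. Then
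\[
Y^H(h)=W_1(h_1)+\dots+W_N(h_N)
\]
is a scaling field, and we set $\kappa_H=\kappa(Y^H)$. Its Cameron--Martin space consists
of the sums $\sum_jf_j(h_j)$ with $f_j$ in the Cameron--Martin space of $W_j$. The squared
norm is $\sum_j\|f_j\|^2$.

It is well known that the Brownian sheet is locally close to additive Brownian motion;
see \cite{DW}. We need the following version, in which the summands are exactly
independent.

\begin{lemma}\label{Lem:tangent}
Let $t\in(0,\infty)^N$ and $a_j=\prod_{i\ne j}t_i^{H_i}$. One can construct
$W_1,\dots,W_N$ together with $B$ so that \eqref{Eq:approx} holds for $X=B$ and
$F(h)=\sum_ja_jW_j(h_j)$.
\end{lemma}

\begin{proof}
We treat each coordinate separately. Let $k_j(s)$, $s\in\R$, be vectors in a Hilbert space
whose inner products are the covariances of fractional Brownian motion of index $H_j$. We
may write $B(s)=\mathcal W(k_1(s_1)\otimes\dots\otimes k_N(s_N))$ with $\mathcal W$
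isonormal. Put
\[
v_j=t_j^{-H_j}k_j(t_j),\qquad d_j(s)=k_j(t_j+s)-k_j(t_j),\qquad
c_j(s)=\langle d_j(s),v_j\rangle .
\]
The $v_j$ are unit vectors, and
\[
c_j(s)=\tfrac12t_j^{-H_j}\big(|t_j+s|^{2H_j}-t_j^{2H_j}-|s|^{2H_j}\big)
=O(|s|+|s|^{2H_j})\qquad(s\to0).
\]
Let $\iota_j(v)$ be the tensor $v_1\otimes\dots\otimes v_N$ with $v_j$ replaced by $v$.
Take standard normal variables $\zeta_j$, independent of each other and of $\mathcal W$,
and define
\[
W_j(s)=\mathcal W\big(\iota_j(d_j(s)-c_j(s)v_j)\big)+c_j(s)\zeta_j .
\]
This process has covariance $\langle d_j(s),d_j(s')\rangle$, so it is a fractional
Brownian motion. The $W_j$ are independent because the subspaces $\iota_j(v_j^\perp)$ are
mutually orthogonal.

Now expand the tensor product in $B(t+h)-B(t)$. The terms with one factor $d_j$ are
$a_j\mathcal W(\iota_j(d_j(h_j)))$, and they differ from $a_jW_j(h_j)$ by $O(|c_j(h_j)|)$
in $L^2$. The other terms are $O(\rho(h)^2)$ in $L^2$. All the variables are jointly
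Gaussian, so \eqref{Eq:approx} holds with $1+\gamma=\min(2,1/H_1,\dots,1/H_N)$.
\end{proof}

The next inequality solves the variational problem for two Brownian parameters.

\begin{lemma}\label{Lem:six}
Let $f_1,f_2:\R\to\R^m$ be absolutely continuous, with $f_j(0)=0$ and
$\mathcal E_j=\int|f_j'|^2<\infty$. Then
\[
\lambda\{(s,t):|f_1(s)+f_2(t)|<1\}\ge\frac6{\mathcal E_1\mathcal E_2}.
\]
Equality holds for a real-valued pair with $\mathcal E_1=\mathcal E_2=1$.
\end{lemma}

\begin{proof}
The map $a\mapsto x=3a^2-2a^3$ is an increasing bijection of $(0,1)$ that sends $1-a$ to
$1-x$. Define $p(x)=1/(2(1-a))$. Since $dx=6a(1-a)\,da$,
\[
\int_0^1\frac{dx}{p(x)}=1,\qquad
\int_0^{1-x}p(y)\,dy=\frac32(1-a)^2=\frac3{8p(x)^2}.
\]
So $\frac83p(x)p(y)$ is a probability density on the triangle
$\Sigma=\{x,y>0,\ x+y<1\}$, and both of its marginals equal $1/p$. Let $p_1,p_2$ be
positive functions. The three functions $p_1(x)p_2(y)/(p(x)p(y))$, $p(x)/p_1(x)$ and
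$p(y)/p_2(y)$ have product $1$. By H\"older's inequality the product of their means is at
least $1$, that is,
\begin{equation}\label{Eq:Holder}
\iint_\Sigma p_1(x)p_2(y)\,dx\,dy\cdot\int_0^1\frac{dx}{p_1(x)}\cdot
\int_0^1\frac{dy}{p_2(y)}\ge\frac38 .
\end{equation}

For $s\ge0$ let $F_j(s)=\int_0^s(|f_j'(v)|+\eps/(1+v))\,dv$. Then $F_j\ge|f_j|$, and $F_j$
is a bijection of $\R_+$ with a locally Lipschitz inverse. Take $p_j=(F_j^{-1})'$. The
double integral in \eqref{Eq:Holder} is the area of $\{s,t>0:F_1(s)+F_2(t)<1\}$, and
$\int_0^1dx/p_j\le\int_0^\infty(F_j')^2$. Let $\mathcal E_j^\pm$ be the energies of $f_j$
on the two half-lines. Letting $\eps\to0$, we find that our set has area at least
$3/(8\mathcal E_1^+\mathcal E_2^+)$ in the first quadrant. The four quadrants together
give at least
\[
\frac38\Big(\frac1{\mathcal E_1^+}+\frac1{\mathcal E_1^-}\Big)
\Big(\frac1{\mathcal E_2^+}+\frac1{\mathcal E_2^-}\Big)
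\ge\frac38\cdot\frac4{\mathcal E_1}\cdot\frac4{\mathcal E_2}
=\frac6{\mathcal E_1\mathcal E_2}.
\]

For equality, let $f_1(s)=f_2(s)=|s|-2(|s|/3)^{3/2}$ for $|s|\le3$, and let both equal $1$
elsewhere. Each has energy $1$. The set is $\{\sqrt{|s|}+\sqrt{|t|}<\sqrt3\}$, which has
area $6$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:sheet}
Let $H\in(0,1)^N$ and $d>Q$. Then $0<\kappa_H<\infty$, and almost surely \eqref{Eq:main}
holds for all Borel sets $E\subset\R_+^N$. Moreover:
\begin{enumerate}
\item[(i)] If $N=2$ and $H_1=H_2=1/2$, then $\kappa_H=6$.
\item[(ii)] If all $H_j\le1/2$, then $\kappa_H$ is the constant $K_1$ of $Y^H$. In
particular it does not depend on $d$.
\item[(iii)] If $N=1$ and $H\le1/2$, then
$\displaystyle\kappa_H=4\Big(\frac{\Gamma(H+1/2)^2}{2\,\Gamma(2H)\sin(\pi H)}\Big)^{1/(2H)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
On a compact rectangle $I\subset(0,\infty)^N$, the variance of $B_1(s)-B_1(t)$ lies
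between two positive multiples of $\rho(s-t)^2$ \cite{AX}. So (A1) holds, and (A2) holds
with $q=d$. The field $F$ of Lemma \ref{Lem:tangent} is a scaling field with the law of
$h\mapsto Y^H(a_1^{1/H_1}h_1,\dots,a_N^{1/H_N}h_N)$. By Lemma \ref{Lem:local} and a linear
change of variables, for each interior point $t$,
\[
\Theta(t)=\kappa(F)=\kappa_H\prod_ja_j^{-1/H_j}=\kappa_H\prod_jt_j^{1-H_jQ}\quad\text{a.s.}
\]
Fubini's theorem and Proposition \ref{Prop:pack} give \eqref{Eq:main} for $E\subset I$.
Let $I$ increase to $(0,\infty)^N$. On the boundary of $\R_+^N$ the sheet vanishes, so
the range and graph over the boundary lie in finitely many planes of dimension $N-1<Q$.
These are $\cP$-null. This proves \eqref{Eq:main}.

(i). If $\mathcal E_1+\mathcal E_2\le2$, then $\mathcal E_1\mathcal E_2\le1$. So Lemma
\ref{Lem:six} gives $K_m=6$ for all $m$, and Proposition \ref{Prop:LIL} applies.

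(ii). One-parameter fractional Brownian motion of index $H$ has spectral density
$(2\pi)^{-1}c_H|\xi|^{-1-2H}$, where $c_H=\Gamma(2H+1)\sin(\pi H)$. Its Cameron--Martin
space is therefore the homogeneous Sobolev space of order $H+1/2$, normalized by $f(0)=0$,
with
\[
\|f\|^2=c_H^{-1}\mathcal E(f),\qquad
\mathcal E(f)=\frac1{2\pi}\int|\xi|^{1+2H}|\hat f(\xi)|^2\,d\xi .
\]
For $H=1/2$ we have $\mathcal E(f)=\int|f'|^2$. For $H<1/2$, $\mathcal E(f)$ is a multiple
of $\iint|f(s)-f(t)|^2|s-t|^{-2-2H}\,ds\,dt$. In both cases, replacing a vector-valued $f$
by $|f|$ does not increase the norm. Since $|\sum_jf_j|\le\sum_j|f_j|$, we get $K_m=K_1$
for all $m$.

(iii). Suppose that $f$ is in the Cameron--Martin space and $L=\lambda\{|f|<1\}<\infty$.
Let $v$ be the symmetric decreasing rearrangement of $(1-|f|)_+$. Then $v(0)=1$ and $v$
vanishes outside $(-L/2,L/2)$. Rearrangement does not increase $\mathcal E$ \cite{AL}, so
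$\mathcal E(v)\le\mathcal E(f)$.

Let $G_L$ be the Green function of $(-d^2/ds^2)^{H+1/2}$ on $(-L/2,L/2)$. It is the
reproducing kernel for $\mathcal E$ on functions that vanish outside this interval. So the
least energy of such a function with $v(0)=1$ is $1/G_L(0,0)$. For the minimizer $v$, the
function $f=1-v$ has the same energy and $\lambda\{|f|<1\}\le L$. Hence $K_1$ is the least
$L$ with $c_HG_L(0,0)\ge1/2$. The explicit Green function of \cite{BGR} gives
\[
G_L(0,0)=\frac{(L/4)^{2H}}{2H\,\Gamma(H+1/2)^2},
\]
and (iii) follows.
\end{proof}

\section{Nonlinear Stochastic Heat and Wave Equations}

Let $\dot W$ be an $\R^d$-valued space-time white noise on $\R_+\times\R$. Let
$\sigma:\R^d\to\R^{d\times d}$ be bounded and Lipschitz, with
$\sigma\sigma^{\mathsf T}\ge c\,\mathrm{Id}$. We study the systems
\begin{align}
\partial_tu-\partial_x^2u&=\sigma(u)\dot W,\label{SHE}\\
\partial_t^2u-\partial_x^2u&=\sigma(u)\dot W,\label{SWE}
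\end{align}
with zero initial data. Each has a unique continuous mild solution \cite{W86},
\[
u(z)=\int\Gamma(z-z')\sigma(u(z'))\,W(dz'),\qquad z=(t,x).
\]
From now on $\Gamma$ is the fundamental solution, which vanishes for $t\le0$.
\begin{itemize}
\item For \eqref{SHE}, $\Gamma(t,x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$, and we take
$H=(\frac14,\frac12)$, $Q=6$.
\item For \eqref{SWE}, $\Gamma(t,x)=\frac12{\bf 1}_{\{|x|<t\}}$, and we take
$H=(\frac12,\frac12)$, $Q=4$.
\end{itemize}
We use the Burkholder--Davis--Gundy inequality in the form
\begin{equation}\label{Eq:BDG}
\Big\|\int\Phi\,dW\Big\|_p\le C\sqrt p\,\Big(\int\|\Phi(z)\|_p^2\,dz\Big)^{1/2},\qquad p\ge2,
\end{equation}
for predictable $\Phi$. Together with the usual $L^2$ bounds on the increments of $\Gamma$
\cite{W86}, it gives (A1) on every strip $[0,t_1]\times\R$.

To obtain (A2), we iterate the device of freezing the coefficient shortly before the final
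time, which is due to Fournier and Printems \cite{FP}.

\begin{lemma}\label{Lem:A2}
For both equations, \textup{(A2)} holds for every $q\in(Q,d)$ on every compact rectangle
$I\subset(0,\infty)\times\R$.
\end{lemma}

\begin{proof}
Let $z=(t,x)$ and $z'=(t',x')$ be distinct points of $I$ with $\tau=t-t'\ge0$. Write
$\rho=\rho(z-z')$, $G=\Gamma(z-\cdot)-\Gamma(z'-\cdot)$ and
$v(s)=\int_s^t\int_\R G^2$. We claim that
\begin{equation}\label{Eq:v}
v(s)\ge c\rho^2(t-s)^2,\qquad 0\le s\le t .
\end{equation}
For the wave equation, the section of $\{G\ne0\}$ at time $s'<t$ has length at least
$2\min(t-s',\rho^2)$, which gives \eqref{Eq:v}. For the heat equation, the times after $t'$
contribute at least $c\min(\tau,t-s)^{1/2}$. This suffices if $\tau\ge(t-s)/2$. Otherwise we
use Plancherel's theorem and the bound $|1-ae^{i\theta}|\ge|\sin\theta|$ for real $a$. They
show that the times in $(s,t')$ contribute at least
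\[
c\int_{\xi^2\ge1/(t-s)}\frac{\sin^2(\xi(x-x'))}{\xi^2}\,d\xi
\ge c\min\big(|x-x'|,(t-s)^{1/2}\big).
\]
So $v(s)\ge c\min(\rho^2,(t-s)^{1/2})$, and \eqref{Eq:v} follows.

Let $Z=(u(z)-u(z'))/\rho$. For small $\eta>0$ choose $s$ with $v(s)=\rho^2\eta^2$. By
\eqref{Eq:v} this is possible, and $t-s\le C\eta$. Write $Z=Z_0+Z_1+Z_2$, where $Z_0$ is the
part of the stochastic integral up to time $s$ and
\[
Z_1=\rho^{-1}\int_s^t\!\!\int_\R G(s',y)\sigma(u(s,y))\,W(ds'\,dy).
\]
Given the noise up to time $s$, $Z_1$ is centered Gaussian with covariance between
$c\eta^2\mathrm{Id}$ and $C\eta^2\mathrm{Id}$. By \eqref{Eq:BDG} and (A1),
$\|Z_2\|_p\le C_p\eta(t-s)^{1/4}\le C_p\eta^{5/4}$.

Let $\pi(r)$ be the supremum of $\P(|Z|\le r)$ over $z\ne z'$ in $I$. Fix $\eps\in(0,1)$ and
take $\eta=r^{7/8}$. Outside an event of probability $O(r^d)$ we have $|Z_2|\le r$ and
$|Z_1|\le\eta^{1-\eps}$. There, $|Z|\le r$ implies $|Z_0+Z_1|\le2r$ and
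$|Z_0|\le3\eta^{1-\eps}$, while $|Z_0|\le3\eta^{1-\eps}$ implies $|Z|\le5\eta^{1-\eps}$.
Conditioning at time $s$, we obtain
\[
\pi(r)\le C(r/\eta)^d\,\pi(5\eta^{1-\eps})+Cr^d .
\]
So a bound $\pi(r)=O(r^a)$ with $0\le a<d$ yields the same bound with exponent
$\frac18d+\frac78(1-\eps)a$. Start from $a=0$ and take $\eps$ small. After finitely many
steps the exponent exceeds $q$.
\end{proof}

For the heat equation, extend $W$ to a white noise on $\R^2$. For fixed $z$ put
\[
Y(h)=\int_{\R^2}G_h\,dW,\qquad G_h=\Gamma(z+h-\cdot)-\Gamma(z-\cdot).
\]
This is the stationary pinned string of Mueller and Tribe \cite{MT}. Its law does not depend
on $z$. It is a scaling field because $\Gamma(\delta\circ z)=\delta^{-2}\Gamma(z)$.

\begin{theorem}\label{Thm:heat}
Let $u$ solve \eqref{SHE} with $d\ge7$, and let $\varphi(r)=r^6(\log\log(1/r))^{-3}$. Almost
surely, for all Borel sets $E\subset(0,\infty)\times\R$,
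\[
\cP(u(E))=\cP(\Gr u(E))=\int_E\frac{dz}{\kappa(Y,\sigma(u(z)))} .
\]
The integrand is bounded above and below by positive constants.
\end{theorem}

\begin{proof}
We linearize locally, as in \cite{KSXZ,FKM}. Fix $z=(t,x)$ with $t>0$, and let
$\delta=\rho(h)$ be small. Put $J=z+S(\sqrt\delta)$, and let $z_0=(t-\delta^2,x)$, a point at
the earliest time of $J$.

The kernel $\Gamma$ is homogeneous and smooth away from $0$, so
$|\partial_x\Gamma|\le C\rho^{-4}$ and $|\partial_t\Gamma|\le C\rho^{-6}$. Thus
$|G_h(z')|\le C\delta^2\rho(z-z')^{-4}$ outside $J$. By \eqref{Eq:int}, the $L^2$ norm of $G_h$
outside $J$ is at most $C\delta^{3/2}$. On $J$ its $L^2$ norm is at most $C\delta$, and
$\|\sigma(u(z'))-\sigma(u(z_0))\|_p\le C_p\sqrt\delta$ for $z'\in J$. By \eqref{Eq:BDG} and the
Cauchy--Schwarz inequality, consecutive members of the list
\[
u(z+h)-u(z),\qquad\int_JG_h\,\sigma(u)\,dW,\qquad\sigma(u(z_0))\int_JG_h\,dW,\qquad
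\sigma(u(z))Y(h)
\]
differ by $O(\delta^{3/2})$ in every $L^p$.

Lemma \ref{Lem:local}(ii) gives $\Theta(z)=\Lambda(\sigma(u(z))Y)$ a.s. The matrix depends on
$Y$, but Lemma \ref{Lem:local}(iii) holds for all matrices simultaneously. Hence
$\Theta(z)=\kappa(Y,\sigma(u(z)))$ a.s. Apply Fubini's theorem and Proposition \ref{Prop:pack}
on an increasing sequence of rectangles. The last assertion holds because $\kappa(Y,\cdot)$ is
continuous and $\sigma$ takes values in a compact set of invertible matrices.
\end{proof}

For the wave equation we assume that $\sigma$ is a scalar function times the identity. The local
behavior at $(t,x)$ then depends on the noise along both characteristic lines through that point.
Martingales along these lines were used by Carmona and Nualart \cite{CN}. We will also apply an
LIL to later noise after fixing a parameter that is determined by earlier noise, as Walsh
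\cite{W82} and Lee and Xiao \cite{LX} do in their work on singularities.

\begin{theorem}\label{Thm:wave}
Let $u$ solve \eqref{SWE} with $d\ge5$, where $\sigma:\R^d\to[c,C]\subset(0,\infty)$ is Lipschitz.
Let $\varphi(r)=r^4(\log\log(1/r))^{-2}$ and
\[
J_\pm(t,x)=\int_0^t\sigma\big(u(s,x\pm(t-s))\big)^2\,ds .
\]
Almost surely, for all Borel sets $E\subset(0,\infty)\times\R$,
\[
\cP(u(E))=\cP(\Gr u(E))=\frac1{48}\int_EJ_+(t,x)\,J_-(t,x)\,dt\,dx .
\]
\end{theorem}

\begin{proof}
Fix $(t,x)$ with $t>0$. Put $a_\pm(v)=\frac12J_\pm(v,x)^{1/2}$ and $a_\pm=a_\pm(t)$. As in the last
proof, it suffices to show that $\Theta(t,x)=3(a_+a_-)^{-2}$ a.s. By (A1),
\begin{equation}\label{Eq:a}
\|a_\pm(v)-a_\pm(v')\|_p\le C_p|v-v'|^{1/2}\qquad\text{for $v,v'$ near $t$}.
\end{equation}

\emph{Step 1: the local approximation.} Let $\Delta(v,x)=\{(s,y):s\ge0,\ s+|y-x|\le v\}$, and let
$\mathscr G_v$ be generated by the noise in $\Delta(v,x)$. Define
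\[
M_\pm(v)=\frac12\int_{\Delta(v,x)\cap\{\pm(y-x)>0\}}\sigma(u(s,y))\,W(ds\,dy).
\]
The change of time $s\mapsto s+|y-x|$ preserves Lebesgue measure on the plane, and $u(s,y)$ is
$\mathscr G_{s+|y-x|}$-measurable. The stochastic integral is the same for the old time and the new
one. Indeed, both are the $L^2$ limit of the sums in which $\sigma(u)$ is frozen at the earliest
vertex of each cell of a fine grid of characteristic lines (with $u=0$ at negative times).

So the $2d$ coordinates of $M_+$ and $M_-$ are continuous $(\mathscr G_v)$-martingales with zero mutual
brackets and with quadratic variations $\int_0^va_\pm(v')^2\,dv'$. By L\'evy's theorem, the pair
$b_\pm(v)=\int_0^va_\pm(v')^{-1}\,dM_\pm(v')$ is a $2d$-dimensional $(\mathscr G_v)$-Brownian motion. Put
$W_\pm(s)=b_\pm(t+s)-b_\pm(t)$, and extend these independently to $s<-t$. They are independent two-sided
Brownian motions.

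Freeze $a_\pm(\cdot)$ at $\min(t,t+s)$ and use \eqref{Eq:a}. This gives
\[
M_\pm(t+s)-M_\pm(t)=a_\pm W_\pm(s)+O(|s|)\quad\text{in every }L^p .
\]
The cone $\Delta(t+\tau,x+y)$ differs by a set of area $y^2$ from the union of the half-cones that define
$M_+(t+\tau+y)$ and $M_-(t+\tau-y)$. Hence \eqref{Eq:approx} holds with $\gamma=1$ and
\[
F(\tau,y)=a_+W_+(\tau+y)+a_-W_-(\tau-y).
\]
By Lemma \ref{Lem:local}(ii), $\Theta(t,x)=\Lambda(F)$ a.s. Note that $(\tau,y)\mapsto(\tau+y,\tau-y)$
doubles areas.

\emph{Step 2: the lower bound.} Apply Lemma \ref{Lem:Strassen} to $W_+(h_1)+W_-(h_2)$ and restrict to the
axes. Almost surely, the rescaled pairs $(W_+,W_-)$ are relatively compact, and their limit points
$(f_+,f_-)$ have total energy at most $2$. The rescaled windows $S(w(r)/\delta(r))$ exhaust the plane. So
the Fatou argument of Proposition \ref{Prop:LB} applies path by path, whatever the values of $a_\pm$. With
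Lemma \ref{Lem:six} it gives
\[
\Lambda(F)\ge\frac12\inf_{f_+,f_-}\lambda\{h:|a_+f_+(h_1)+a_-f_-(h_2)|<1\}\ge\frac3{(a_+a_-)^2}.
\]

\emph{Step 3: the upper bound.} Define $F_k$ like $F$, with $a_\pm^k=a_\pm(t-e^{-k})$ in place of $a_\pm$.
Fix $a>6$ and let $r_n=n^{-n}$. Let $\Omega_k$ be the event that for some $n\in(k,2k]$,
\[
\lambda\{h\in S(w(r_n)):|F_k(h)|\le r_n\}\le\frac{a\,\varphi(r_n)}{2(a_+^ka_-^k)^2}.
\]
For large $k$, this event involves only $a_\pm^k$ and the restrictions of $W_\pm$ to $[-e^{-k},e^{-k}]$. These
restrictions are independent of $\mathscr G_{t-e^{-k}}$, so we may condition on $a_\pm^k$ and treat them as
constants.

For constant coefficients, Brownian scaling shows that the process
$r\mapsto2(a_+^ka_-^k)^2\lambda\{|F_k|\le r\}$ has the law of the sojourn time $T$ of $Y^H$ with
$H=(\frac12,\frac12)$. Restricting to the window only decreases the measure. Since $K_{d-1}=6$ for this field,
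Proposition \ref{Prop:UB} gives $\P(\Omega_k)\to1$. So almost surely infinitely many $\Omega_k$ occur.

By \eqref{Eq:a} and the Borel--Cantelli lemma, $|a_\pm^k-a_\pm|\le e^{-k/4}$ for all large $k$. By the classical
LIL, $|W_\pm(\tau\pm y)|\le w(r)\log(1/r)$ on $S(w(r))$ for small $r$. Hence, uniformly in $k<n\le2k$,
\[
\sup_{S(w(r_n))}|F-F_k|\le2e^{-k/4}(2k\log2k)^{\beta+1}r_n=o(r_n).
\]
Evaluating the sojourn time of $F$ at the radii $(1-\eps)r_n$ gives
$\Lambda(F)\le(1-\eps)^{-4}a/(2(a_+a_-)^2)$. Let $\eps\downarrow0$ and $a\downarrow6$. Together with Step 2,
this yields $\Theta(t,x)=3(a_+a_-)^{-2}=48/(J_+(t,x)J_-(t,x))$.
\end{proof}

\end{document}
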